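\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eq}{\approx}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The Exact Type of Semigroups and the Range of Exact Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact type of an equational class, introduced by Cabrer and Metcalfe, is obtained by comparing unifiers according to the identities that they unify. It is shown that the class of semigroups has infinitary exact type. This follows from a finiteness theorem for words: the kernels of morphisms from a finitely generated free monoid into a free monoid satisfy the descending chain condition. The possible combinations of unification type and exact type are then determined. There are precisely eleven, each realized by a finitely based class; in particular, the exact type can be worse than the unification type. Finally, a finitely based locally finite class is constructed for which admissibility is undecidable and complete sets of exact unifiers cannot be computed.
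\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible in an equational class if every unifier of its premises unifies one of its conclusions. Admissibility can therefore be tested on any sufficiently representative set of unifiers, and this idea underlies much of what is known about admissible rules in non-classical logics (see, e.g., \cite{Ryb97,Ghi99}). Cabrer and Metcalfe \cite{CM15} observed that the test depends only on the \emph{kernel} of a unifier, that is, on the set of identities that it unifies. Preordering unifiers by reverse inclusion of kernels, rather than by instantiation, they obtained the \emph{exact type} of a class. Like the unification type, it is unitary, finitary, infinitary, or nullary. They characterized it algebraically, deduced that it is at most finitary for locally finite classes, and calculated it in a range of cases.

Three problems about exact types were left open in \cite{CM15}. The first concerns semigroups, whose exact type was shown to be either infinitary or nullary. The second is whether there are classes of (i) finitary unification type and unitary exact type, (ii) infinitary unification type and unitary or nullary exact type, or (iii) nullary unification type and infinitary exact type. The third is whether most general exact unifiers can be computed in locally finite classes. This paper solves all three. The only subsequent work on exact types that we have found is that of Baader and Ludmann \cite{BL15}, who show that commutative (monoidal) theories have unitary or nullary exact type, and that idempotent commutative monoids with an endomorphism are nullary. A different change of preorder is studied by Baader and Fern\'andez Gil \cite{BF26}.

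The main result is that semigroups have infinitary exact type. We prove more: there is no infinite strictly descending chain of kernels of morphisms $X^*\to A^*$ when $X$ is finite (Theorem~\ref{t:dcc}). The corresponding statement for ascending chains follows from Ehrenfeucht's compactness property, proved by Albert and Lawrence \cite{AL85} and Guba \cite{Gub86}, but compactness says nothing about descending chains. An infinite descending chain of kernels would yield an infinite ``increasing chain'' of word equations in the sense of Karhum\"aki and Saarela \cite{KS11}. As far as we know, the existence of such increasing chains is open in general.

For the second problem, we show that the only restriction on the two types is the one already noted in \cite{CM15}: a unitary or finitary unification type is an upper bound for the exact type. All eleven remaining combinations occur in finitely based classes (Theorem~\ref{t:pairs}). For the third, we construct a finitely based locally finite class with undecidable admissibility problem (Theorem~\ref{t:undec}). Decidable logics with undecidable admissibility problem go back to Chagrov \cite{Cha92}, and Pawlowski \cite{Paw26} has recently announced that the modal logic K is an example. The point here is local finiteness, which ensures that finite complete sets of exact unifiers always exist.

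The paper is organized as follows. Section~\ref{s:prelim} recalls the two hierarchies of types. Section~\ref{s:semigroups} contains the chain condition and its application to semigroups. The case studies of Section~\ref{s:cases} yield the classification of pairs of types, Section~\ref{s:lf} treats locally finite classes, and Section~\ref{s:conclusion} lists some remaining questions.

\section{Unification Types and Exact Types}\label{s:prelim}

Let $P$ be a non-empty preordered set. A subset of $P$ is \emph{complete} if each element of $P$ lies below one of its members, and a \emph{$\mu$-set} if, in addition, its members are pairwise incomparable. A $\mu$-set exists iff every element lies below a maximal element, and the $\mu$-sets are then the sets of representatives of the equivalence classes of maximal elements. The \emph{type} of $P$ is \emph{unitary} ($1$), \emph{finitary} ($\omega$), or \emph{infinitary} ($\infty$) if $P$ has a $\mu$-set of size one, of larger finite size, or of infinite size, respectively, and \emph{nullary} ($0$) if it has none. Types are ordered by $1<\omega<\infty<0$. The description of $\mu$-sets by maximal elements gives the following facts.

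\begin{lem}\label{l:types}
A preordered set with no infinite strictly increasing chain is not nullary. The type of a product of two preordered sets is the maximum of their types.\qed
\end{lem}

Let $\V$ be an equational class in a finite language $\lang$. We write $\Fm(X)$ for the formula algebra and $\F_\V(X)$ for the free algebra of $\V$ over $X$. For finite $X$, the \emph{kernel} of a substitution $\sigma\colon\Fm(X)\to\Fm(\omega)$ is
\[
\ker_\V\sigma=\{(\varphi,\psi)\mid \V\models\sigma(\varphi)\eq\sigma(\psi)\}.
\]
A \emph{unifier} of a finite set of identities $\Sigma$ is a substitution on $X=\Var(\Sigma)$ whose kernel contains $\Sigma$. We write $\sigma_2\preccurlyeq\sigma_1$ if $\sigma_2$ is an instance of $\sigma_1$, that is, if there is a substitution $\tau$ with $\V\models\tau(\sigma_1(x))\eq\sigma_2(x)$ for all $x\in X$. We write $\sigma_2\sqsubseteq\sigma_1$ if $\ker_\V\sigma_1\subseteq\ker_\V\sigma_2$. The \emph{unification type} and the \emph{exact type} of a unifiable set $\Sigma$ are the types of its set of unifiers under $\preccurlyeq$ and $\sqsubseteq$, respectively. The two types of $\V$ are the corresponding maxima over all unifiable $\Sigma$.

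Since $\sigma_2\preccurlyeq\sigma_1$ implies $\sigma_2\sqsubseteq\sigma_1$, a complete set for $\preccurlyeq$ is complete for $\sqsubseteq$. This gives:

\begin{lem}[{\cite[Section~3]{CM15}}]\label{l:bound}
If the unification type of $\V$ is unitary or finitary, then its exact type is less than or equal to its unification type.\qed
\end{lem}

A quasi-identity $\Sigma\Rightarrow\varphi\eq\psi$ with $\varphi,\psi\in\Fm(\Var(\Sigma))$ is \emph{admissible} if every unifier of $\Sigma$ unifies $\varphi\eq\psi$ or, equivalently, if it holds in $\F_\V(\omega)$. It suffices to test the members of a complete set for $\sqsubseteq$. A finitely generated algebra is \emph{exact} in $\V$ if it embeds into $\F_\V(\omega)$.

\section{Semigroups}\label{s:semigroups}

For a morphism of free monoids $h\colon X^*\to A^*$, let $\ker h=\{(u,v)\mid h(u)=h(v)\}$. Most of this section is devoted to proving the following result.

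\begin{thm}\label{t:dcc}
Let $X$ be finite. There is no infinite sequence of morphisms $h_i\colon X^*\to A^*$ with $\ker h_1\supsetneq\ker h_2\supsetneq\cdots$.
\end{thm}

We will describe each kernel in such a chain by a finite graph of ``overhangs'', and obtain a contradiction by showing that the inverse limit of these graphs is finite. Graphs of overhangs are a classical tool, used for submonoids of free monoids by Spehner \cite{Spe75} and for morphisms of bounded balance by Culik and Salomaa \cite{CS78}. The use of critical factorizations to limit the ways of covering a word is also classical \cite[Chapter~8]{Lot83}.

\subsection{Overlapping factorizations}

Words may be finite or right-infinite, and their positions are numbered from $0$. A word \emph{has period $p$} on an interval of positions if any two positions in the interval at distance $p$ carry the same letter. Two words are \emph{prefix-comparable} if one is a prefix of the other, and \emph{suffix-comparable} if one is a suffix of the other. We use the critical factorization theorem in the following form.

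\begin{thm}[{\cite{CV78}; see \cite[Chapter~8]{Lot83}}]\label{t:cft}
A non-empty finite word with least period $p$ can be written as $w_1w_2$, with $w_2$ non-empty, in such a way that no word $w$ with $0<|w|<p$ is both suffix-comparable with $w_1$ and prefix-comparable with $w_2$.
\end{thm}

For the next two lemmas, fix a non-erasing morphism $h\colon Y^*\to A^*$ with $|Y|\le n$, a letter $z\in Y$, and an integer $C$ such that
\[
M:=\max_{x\in Y}|h(x)|\le C\,|h(z)|.
\]
Let $p$ be the least period of $h(z)$. A \emph{tiling} in a word $W$ is a factorization of a factor of $W$ into words $h(x)$ with $x\in Y$. The interval $T$ occupied by one such word $h(x)$ is a \emph{tile} with \emph{label} $x$, and $\st T$ is its first position. The \emph{overlap type} of two intersecting tiles $T,T'$ with labels $x,x'$ is the triple $(x,x',\st T-\st T')$.

Write $h(z)=w_1w_2$ as in Theorem~\ref{t:cft}. Let $y_1$ be the suffix of $w_1$ of length $\min(p,|w_1|)$, and $y_2$ the prefix of $w_2$ of length $\min(p,|w_2|)$. Call a position $c$ of a word \emph{critical} if $y_1y_2$ occurs there with $y_2$ starting at $c$. Let $J_x$ be the set of all values $c-\st T$, where $T$ is a tile labelled $x$, in any word, containing a critical position $c$. Then
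\begin{equation}\label{e:sep}
\text{distinct members of $J_x$ differ by at least $p$.}
\end{equation}
Indeed, if $j,j'\in J_x$ and $j<j'<j+p$, then the factor of $h(x)$ occupying $[j,j')$ is prefix-comparable with $y_2$ and suffix-comparable with $y_1$, contradicting the choice of $w_1,w_2$. Note also that if $h(z)$ occurs at position $a$ of $W$, and $W$ has period $p$ on $[a,b)$, then each $c\equiv a+|w_1|\pmod p$ with $a+p\le c\le b-p$ is critical.

\begin{lem}\label{l:gate}
There is a set $\Delta$ of at most $n^2(6C+5)^2$ triples, depending only on $h$ and $z$, with the following property. Suppose that $W$ has two tilings, that the first has a tile $Z$ labelled $z$ starting at $a$, and that $b$ is least such that $W$ does not have period $p$ on $[a,b]$. If both tilings cover $[a,b]$, then some tile of the first and some tile of the second share a position in $[a,b)$ and have overlap type in $\Delta$.
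\end{lem}

\begin{proof}
We define sets $J'_x\subseteq J_x$ of size at most $6C+5$ and find a critical position $c\in I:=[a,b)$ such that both tiles $T$ containing $c$ satisfy $c-\st T\in J'_x$, where $x$ is the label of $T$. The overlap type is then determined by two pairs $(x,j)$ with $j\in J'_x$, which proves the lemma.

If $|h(z)|<6p$, then $|J_x|\le 6C$ by \eqref{e:sep}, and we take $J'_x=J_x$ and $c=a+|w_1|$.

Suppose that $|h(z)|\ge6p$. For a tile $T$ of either tiling that meets $I$, let $e(T)$ be the position just after $T\cap I$. Call $T$ \emph{deep} if $|T\cap I|\ge3p$ and $e(T)\ge a+|h(z)|/2$. We claim that for deep tiles labelled $x$, the number $e(T)-\st T$ belongs to a set $E_x$ of size at most $3C+1$ depending only on $h,z,x$. If $T$ starts in $I$, this number is the length of the longest prefix of $h(x)$ with period $p$. Otherwise it marks the end of a factor of $h(x)$ of length at least $|h(z)|/2$ that has period $p$ and cannot be extended to the right in $h(x)$ with this period. If two such factors end just before positions $e<e'$, then the letters of $h(x)$ at $e-p$ and $e$ differ, so the second factor starts after $e-p$. Hence $e'-e>|h(z)|/2-p\ge|h(z)|/3$, and there are at most $3C$ such ends. This proves the claim. Let
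\[
J'_x=J_x\cap\Bigl([0,3p)\cup\bigcup_{e\in E_x}(e-2p,e)\Bigr).
\]
By \eqref{e:sep}, $|J'_x|\le3+2(3C+1)=6C+5$.

The tile $Z$ is deep. Choose a deep tile $T_1$ with $e(T_1)$ maximal, so $e(T_1)\ge a+|h(z)|$, and a critical position $c$ with $e(T_1)-2p<c\le e(T_1)-p$. Then $c\in T_1$, and $T_1$ has the required property. Let $T_2$ be the tile of the other tiling that contains $c$. If $T_2$ is deep, then $c<e(T_2)\le e(T_1)<c+2p$, as required. If not, then $|T_2\cap I|<3p$, because $e(T_2)>c>a+|h(z)|/2$. As $c>a+4p$, the tile $T_2$ starts in $I$ and $c-\st T_2<3p$, again as required.
\end{proof}

Reversing all words gives a mirror image of Lemma~\ref{l:gate}, in which the period of $Z$ fails to the left of $Z$. The next lemma covers the case where the period persists. Let $D=2n+3$.

\begin{lem}\label{l:loop}
There are words $q_x$ of length $p$, depending only on $h,z,x$, with the following property. Suppose that $h(z)$ occurs at position $a$ of $W$, and that $W$ has period $p$ on $I=[a,a+DM)$. Then any tiling that covers $I$ has two distinct tiles within $I$, with the same label $x$, such that the factor of $W$ from the start of the first to the start of the second is a power of $q_x$.
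\end{lem}

\begin{proof}
On $I$, the word $W$ is a prefix of $q^\omega$, where $q$ is the prefix of $h(z)$ of length $p$. The word $q$ is primitive. For $0\le k\le n$, choose $c_k\equiv a+|w_1|\pmod p$ in $[a+(2k+1)M,a+(2k+2)M)$. These positions are critical and belong to distinct tiles, all contained in $I$. For such a tile $T$, the residue of $\st T-a$ modulo $p$ is determined by its label $x$. This follows from the primitivity of $q$ if $|h(x)|\ge p$, and from \eqref{e:sep} otherwise. Two of the $n+1$ tiles have the same label $x$, and we let $q_x$ be the conjugate of $q$ given by the corresponding residue.
\end{proof}

\subsection{The limit graph}

We prove Theorem~\ref{t:dcc} by induction on $n=|X|$, the case $n=0$ being trivial. Suppose that the kernels $K_i=\ker h_i$ form a strictly descending chain. Let $[u]\in\Q^X$ be the vector counting the occurrences of each letter in $u$. By discarding finitely many terms, we may assume that:
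\begin{enumerate}
\item[(A1)] for each $Y\subsetneq X$, the relation $K_i\cap(Y^*\times Y^*)$ is independent of $i$;
\item[(A2)] the span $L\subseteq\Q^X$ of $\{[u]-[v]\mid(u,v)\in K_i\}$ is independent of $i$.
\end{enumerate}
Here (A1) uses the induction hypothesis, and (A2) uses finite dimension. The set of letters erased by $h_i$ decreases with $i$, so we may also assume that it is constant. It is then empty, as otherwise (A1) would make $K_i$ constant. Write $\ell_i(u)=|h_i(u)|$. We also regard $\ell_i$ as a linear form on $\Q^X$; it vanishes on $L$. Let $R=\max_{x\in X}\ell_1(x)$.

Working in the free group on $A$, define
\[
\gamma_i(u,v)=h_i(v)^{-1}h_i(u).
\]
Call $(u,v)$ \emph{$i$-viable} if $(uu',vv')\in K_i$ for some $u',v'$. In this case $\gamma_i(u,v)$ is a word or the inverse of a word.

\begin{lem}\label{l:splice}
Suppose that $(u,v)$ is $i$-viable and $\gamma_i(\tilde u,\tilde v)=\gamma_i(u,v)$. Then $(\tilde u,\tilde v)$ is $i$-viable, $\gamma_j(\tilde u,\tilde v)=\gamma_j(u,v)$ for all $j\le i$, and $[\tilde u]-[\tilde v]\equiv[u]-[v]\pmod L$.
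\end{lem}

\begin{proof}
If $(uu',vv')\in K_i$, then also $(\tilde uu',\tilde vv')\in K_i$. Both pairs belong to $K_j$, so both values of $\gamma_j$ equal $h_j(v')h_j(u')^{-1}$. Both differences are congruent to $[v']-[u']$.
\end{proof}

Define a directed graph $\Gamma_i$ whose vertices are the elements $\gamma_i(u,v)$ with $(u,v)$ $i$-viable and $|\ell_1(u)-\ell_1(v)|\le R$. For $x\in X$, there is an \emph{upper} edge $\gamma\to\gamma h_i(x)$ and a \emph{lower} edge $\gamma\to h_i(x)^{-1}\gamma$, each labelled $x$, whenever both ends are vertices. A path thus has an upper label and a lower label, obtained by reading its upper and lower edges separately. By Lemma~\ref{l:splice}, $\gamma_i(u,v)\mapsto\gamma_j(u,v)$ defines a map $\Gamma_i\to\Gamma_j$ for $j\le i$ that preserves edges, their kinds, and their labels.

If $\gamma_i(u,v)$ is a vertex and $(uu',vv')\in K_i$, then there is a path from it to the vertex $1$ with labels $u',v'$: at each step, read a letter on a side whose current $\ell_1$-length is smallest. In particular, every vertex has an outgoing edge, since $u',v'$ can be prolonged by a common letter. Moreover, $K_i$ is the set of pairs of labels of closed paths at $1$.

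The graph $\Gamma_1$ is finite; let $G$ be its number of vertices. For a vertex $t=\gamma_1(u,v)$, the number
\[
\lambda_i(t)=\ell_i(u)-\ell_i(v)
\]
is well defined for every $i$, by Lemma~\ref{l:splice} and (A2). It increases by $\ell_i(x)$ along an upper edge labelled $x$, and decreases by $\ell_i(x)$ along a lower one. A vertex of $\Gamma_i$ lying over $t$ is a word of length $\lambda_i(t)$ or the inverse of a word of length $-\lambda_i(t)$. So each $\Gamma_i$ is finite.

Let $\Gamma$ be the inverse limit of the graphs $\Gamma_i$. Its vertices are the compatible sequences $s=(s_i)_{i\ge1}$, and it has an edge $s\to s'$ of a given kind and label iff each $\Gamma_i$ has such an edge $s_i\to s'_i$. We write $\lambda_i(s)$ for $\lambda_i(s_1)$. Note that a vertex is determined by any infinite set of its coordinates, and that in-degrees and out-degrees are at most $2n$. Every vertex $s$ has an outgoing edge, since the sets of kinds and labels of edges leaving $s_i$ are finite, non-empty, and decreasing in $i$.

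We will use two symmetries. The map $\gamma\mapsto\gamma^{-1}$ exchanges upper and lower edges. Also, reversing all words yields another chain satisfying (A1) and (A2), whose graphs are those above with all edges reversed. The isomorphism sends the vertex $\gamma_i(u,v)$, where $(uu',vv')\in K_i$, to the vertex defined by the reversals of $u'$ and $v'$.

\subsection{Finiteness of the limit graph}

Fix a non-principal ultrafilter on the set of indices $i$. The phrase ``almost all $i$'' and all limits in $i$ refer to this ultrafilter. The vectors $d\in\Q^X$ with $\ell_i(d)=0$ for almost all $i$ form a subspace. By considering a basis of it, we obtain an index $m$ such that
\begin{equation}\label{e:generic}
\ell_i(d)=0\text{ for almost all }i\quad\Longrightarrow\quad\ell_m(d)=0.
\end{equation}
Preorder $X$ by putting $x$ below $y$ if $\lim\ell_i(x)/\ell_i(y)<\infty$. This preorder is total. Let $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_r=X$ be its downward closed sets. A \emph{$Y$-path} is a path with all labels in $Y$. Let $P_k$ be the set of vertices of $\Gamma$ at which a forward-infinite $X_k$-path starts or a backward-infinite $X_k$-path ends. Then $P_0=\emptyset$, and $P_r$ contains every vertex. We will show by induction on $k$ that $P_k$ is finite.

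Fix $k\ge1$ and let $Y=X_k$. Call the letters of $X_k\setminus X_{k-1}$, and the edges and tiles that they label, \emph{long}. Let $M_i=\max_{x\in Y}\ell_i(x)$. Call a vertex $s$ \emph{tame} if $\lim\lambda_i(s)/M_i$ is finite. As $\Gamma_1$ is finite, there is an integer $C$ such that, for almost all $i$,
\[
M_i\le C\ell_i(z)\ \text{ for all long $z$},\qquad|\lambda_i(s)|\le CM_i\ \text{ for all tame $s$}.
\]
An edge with label in $Y$ changes $\lambda_i$ by at most $M_i$. So along a $Y$-path, either all vertices are tame, or $\lim\lambda_i/M_i=+\infty$ throughout, or $\lim\lambda_i/M_i=-\infty$ throughout. If $Y=X$, all vertices are tame, since $\Gamma_1$ is connected and $\lambda_i(1)=0$.

Apply Lemma~\ref{l:gate} and its mirror image to the restriction of $h_i$ to $Y^*$ and to each long letter $z$. For almost all $i$, this gives a list of overlap types $\tau_{i,1},\dots,\tau_{i,g}$, with $g$ independent of $i$ (repetitions are allowed).

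Consider now a forward-infinite $Y$-path $\pi$ starting at $s^0$, with upper label $u$ and lower label $v$. Both labels are infinite, since $\lambda_1$ is bounded. Each vertex of $\Gamma_i$ is a word or the inverse of a word, so
\[
s^0_i\,h_i(u)=h_i(v),
\]
where this is read as $h_i(u)=(s_i^0)^{-1}h_i(v)$ if $\lambda_i(s^0)<0$. Let $W_i$ be $h_i(v)$ if $\lambda_i(s^0)\ge0$, and $h_i(u)$ otherwise, and let $W_i[a]$ denote its prefix of length $a$. The labels $u$ and $v$ give an \emph{upper} and a \emph{lower} tiling in $W_i$, whose tiles correspond to the edges of $\pi$. At each vertex $s$ of $\pi$, the starts $a^+$ and $a^-$ of the next upper and lower tiles are called the \emph{pointers}. They satisfy
\[
a^+-a^-=\lambda_i(s),\qquad s_i=W_i[a^-]^{-1}W_i[a^+].
\]
If an upper tile $T$ and a lower tile $T'$ have overlap type $\tau_{i,j}$, then
\begin{equation}\label{e:overhang}
W_i[\st T']^{-1}W_i[\st T]=o_{i,j},
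\end{equation}
where $o_{i,j}$ depends only on $i$ and $j$: it is a prefix of one of the two tiles, or the inverse of such a prefix.

\begin{lem}\label{l:tame}
There are an integer $B$ and a finite set $F$ of vertices such that every forward-infinite $Y$-path of tame vertices with at least $B$ long edges meets $F$ in its initial segment ending with the $B$th long edge.
\end{lem}

\begin{proof}
Let $B_0=2C(2C+1)$ and $B=2B_0+1$. Let $\pi$ be such a path, $\pi_0$ the initial segment in question, and $s$ the source of its $(B_0+1)$st long edge. By symmetry, we may assume that this edge is upper. Let $z$ be its label, $Z$ its tile in $W_i$, and $a=\st Z$. For almost all $i$, the pointers always differ by at most $CM_i$, and each long edge increases their sum by at least $M_i/C$. Hence the tiles of $\pi_0$ cover, in both tilings, all positions within distance $(C+1)M_i$ of $a$. Let $I$ be the smallest interval containing $Z$ and the positions between the pointers at $s$, and let $p_i$ be the least period of $h_i(z)$.

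Suppose that $W_i$ has period $p_i$ on $I$ for almost all $i$. For these $i$, the coordinate $s_i$ is determined by $h_i(z)$ and $\lambda_i(s)$. So $s$ is determined by $z$ and $s_1$, and there are finitely many possibilities for $s$.

Otherwise, for almost all $i$, Lemma~\ref{l:gate} or its mirror image provides an upper and a lower edge of $\pi_0$ whose tiles have overlap type $\tau_{i,j}$ for some $j$. As $\pi_0$ is finite, the two edges and $j$ are the same for almost all $i$. Suppose that the upper edge comes first, the other case being symmetric. Let $s'$ be its source, and let $w$ be the lower label of the path from $s'$ to the source of the lower edge. By \eqref{e:overhang},
\[
s'_i=h_i(w)\,o_{i,j}\quad\text{for almost all }i.
\]
So $s'$ is determined by $j$ and $w$. Moreover, $\ell_i(w)$ equals $\lambda_i(s')$ minus the third component of $\tau_{i,j}$. Hence, if two paths give the same $j$ and $s'_1$, with words $w$ and $\tilde w$, then $\ell_i(w)=\ell_i(\tilde w)$ for almost all $i$, and $\ell_m(w)=\ell_m(\tilde w)$ by \eqref{e:generic}. As $h_m$ is non-erasing, there are finitely many possibilities for $w$, and therefore for $s'$.
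\end{proof}

\begin{lem}\label{l:wild}
The statement of Lemma~\ref{l:tame} also holds for paths whose vertices are not tame.
\end{lem}

\begin{proof}
If there are such paths, then $Y\ne X$. By symmetry, we consider only paths on which $\lim\lambda_i/M_i=+\infty$. For almost all $i$, the lower tiling then covers all of $W_i=h_i(v)$.

Observe first that among any $G+1$ successive long edges of a $Y$-path, at least one is upper. Otherwise $\Gamma_1$ contains a closed $Y$-path, and hence a simple cycle, with a long lower edge and no long upper edge. The two labels of this cycle have equal $\ell_i$-length for all $i$. But this length is at least $M_i/C$ for the lower label and $o(M_i)$ for the upper label, a contradiction.

Let $B=(G+1)(CD+2)$, let $\pi$ be a path as in the statement, and let $\pi_0$ be its initial segment ending with the $B$th long edge. Let $z$ be the label of the first long upper edge, $a$ the start of its tile in $W_i$, and $p_i$ the least period of $h_i(z)$. For almost all $i$, the upper tiles of $\pi_0$ cover $[a,a+DM_i]$. For each $i$, choose an $i$-viable pair $(\alpha_i,\beta_i)$ with $\gamma_i(\alpha_i,\beta_i)=s^0_i$. Then $\gamma_1(\alpha_i,\beta_i)=s_1^0$. Also $(\alpha_iu',\beta_iv')$ is $i$-viable for all finite prefixes $u'$ of $u$ and $v'$ of $v$, by Lemma~\ref{l:splice} applied at a vertex sufficiently far along $\pi$.

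We will find a factorization $u=u'u''$, where the first letter of $u''$ is read on $\pi_0$, such that $h_1(u'')$ belongs to a finite set independent of $\pi$.

\smallskip\noindent\emph{Case 1: for almost all $i$, the word $W_i$ does not have period $p_i$ on $[a,a+DM_i)$.}
Lemma~\ref{l:gate} gives an upper tile $T$ of $\pi_0$ and a lower tile $T'_i$ with overlap type $\tau_{i,j}$. The edge corresponding to $T$ and the index $j$ are the same for almost all $i$. Let $u'$ and $v'_i$ be the prefixes of $u$ and $v$ preceding $T$ and $T'_i$. Since $\ell_i(v'_i)\ge\lambda_i(s^0)-M_i$, we have $\lim|v'_i|=\infty$. By \eqref{e:overhang}, $\gamma_i(\alpha_iu',\beta_iv'_i)=o_{i,j}$. So, by Lemma~\ref{l:splice},
\[
\gamma_1(\alpha_iu',\beta_iv'_i)=h_1(v_i')^{-1}s_1^0\,h_1(u')
\]
depends only on $i$ and $j$. For almost all $i$, this element is the inverse of a prefix of $h_1(u'')$, and the length of the prefix tends to infinity. Hence $h_1(u'')$ is determined by $j$.

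\smallskip\noindent\emph{Case 2: for almost all $i$, the word $W_i$ has period $p_i$ on $[a,a+DM_i)$.}
Apply Lemma~\ref{l:loop} to both tilings. We obtain prefixes $u'w$ of $u$ and $v'_iw_i$ of $v$ such that the tiles of $w$ and $w_i$ lie in this interval, and $\ell_i(w)$ and $\ell_i(w_i)$ are positive multiples of $p_i$. Moreover, $h_i(w)$ is a power of a word depending only on $i$, $z$, and the first letter $x$ of $w$. As $\pi_0$ is finite, $u'$ and $w$ are the same for almost all $i$. As in Case 1, $\lim|v'_i|=\infty$.

By viability, there is a pair $(\alpha_iu'w\bar u,\ \beta_iv'_iw_i\bar v)\in K_i$ whose common image begins with $h_i(\beta_i)W_i[a+DM_i]$. For every $N\ge0$, also
\[
\bigl(\alpha_iu'w^{1+N\ell_i(w_i)}\bar u,\ \ \beta_iv'_iw_i^{1+N\ell_i(w)}\bar v\bigr)\in K_i,
\]
since on each side the same factor of period $p_i$ has been lengthened by the same multiple of $p_i$. These pairs belong to $K_1$. Letting $N$ grow, we see that $h_1(\beta_iv'_i)$ is a prefix of $h_1(\alpha_iu')h_1(w)^\omega$. It is also a prefix of $h_1(\beta_iv)=h_1(\alpha_iu')h_1(u'')$. Its length exceeds that of $h_1(\alpha_iu')$ by $\ell_1(v'_i)-\ell_1(u')-\lambda_1(s^0)$, which tends to infinity. Hence $h_1(u'')=h_1(w)^\omega$.

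If another path gives the same letters $z,x$ and a word $\tilde w$, then $h_i(w)$ and $h_i(\tilde w)$ commute for some $i$. So $(w\tilde w,\tilde ww)\in K_i\subseteq K_1$, and $h_1(w)^\omega=h_1(\tilde w)^\omega$. Thus $h_1(u'')$ is determined by $z$ and $x$.

\smallskip
In both cases, let $s'$ be the source of the edge that reads the first letter of $u''$, and let $v''\in Y^\omega$ be the lower label of $\pi$ from $s'$ onwards. Then $h_1(v'')=s'_1h_1(u'')$ belongs to a finite set independent of $\pi$.

Consider any $R+1$ words in $Y^\omega$ with the same image under $h_1$. Each of them factorizes this image, with a cut point in every interval of length $R$. So two of them share infinitely many cut points. The corresponding pairs of prefixes belong to $K_1$, and hence to every $K_i$, by (A1) and $Y\ne X$. These two words therefore have the same image under every $h_i$. It follows that there are only finitely many possibilities for the sequence $(h_i(v''))_{i\ge1}$. For almost all $i$, the coordinate $s'_i$ is the prefix of $h_i(v'')$ of length $\lambda_i(s')$. So $s'$ is determined by this sequence and $s'_1$, and there are finitely many possibilities for $s'$.
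\end{proof}

\begin{prop}\label{p:finite}
The graph $\Gamma$ is finite.
\end{prop}

\begin{proof}
Suppose that $P_{k-1}$ is finite. We claim that for any finite set $F$ of vertices, only finitely many vertices can reach $F$ by an $X_{k-1}$-path. We may assume that $P_{k-1}\subseteq F$. Such a path, if it starts outside $F$, passes through a vertex $t\notin F$ with an edge into $F$, and there are finitely many such $t$. As $t\notin P_{k-1}$, K\"onig's lemma shows that only finitely many $X_{k-1}$-paths end at $t$. This proves the claim. By iteration, for any $B$, only finitely many vertices can reach $F$ by an $X_k$-path with at most $B$ long edges.

A forward-infinite $X_k$-path with finitely many long edges meets $P_{k-1}$ after the last of them. Together with Lemmas~\ref{l:tame} and~\ref{l:wild}, this yields a finite set $F$ and a bound $B$ such that every forward-infinite $X_k$-path meets $F$ after at most $B$ long edges. Hence such paths have finitely many starting vertices. By reversal, backward-infinite $X_k$-paths have finitely many end vertices. So $P_k$ is finite. By induction, $P_r$ is finite.
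\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dcc}]
As $\Gamma$ is finite, there is an index $i$ such that $\Gamma\to\Gamma_i$ is injective, and every edge of $\Gamma_i$ between vertices in the image comes from an edge of $\Gamma$. The images of the vertex sets of the graphs $\Gamma_j$ in $\Gamma_i$, for $j\ge i$, form a decreasing sequence of finite sets. By K\"onig's lemma, their intersection is the image of $\Gamma$. Choose $j$ for which this intersection is attained.

A pair $(u,v)\in K_j$ labels a closed path at $1$ in $\Gamma_j$. The projection of this path to $\Gamma_i$ lies in the image of $\Gamma$, so it lifts to a closed path at $(1,1,\dots)$ in $\Gamma$. Hence $(u,v)\in K_{j+1}$. So $K_j=K_{j+1}$, a contradiction.
\end{proof}

\begin{cor}\label{c:semigroups}
The classes of semigroups and of monoids have infinitary exact type.
\end{cor}

\begin{proof}
Modulo the axioms, a unifier is a morphism $X^*\to\omega^*$, non-erasing in the case of semigroups. By Theorem~\ref{t:dcc}, there is no infinite strictly $\sqsubseteq$-increasing chain of unifiers, so no set of identities has nullary exact type.

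Every unifier of $\{xy\eq yx\}$ has the form $x\mapsto w^k$, $y\mapsto w^l$, where $w$ is non-empty. If $(k,l)\ne(0,0)$, it unifies $x^l\eq y^k$, and if $(k,l)=(0,0)$, it unifies everything. So the unifiers $x\mapsto z^k$, $y\mapsto z^l$ with $k,l$ positive and coprime have pairwise no common upper bound. Hence there is no finite complete set.
\end{proof}

\section{Case Studies}\label{s:cases}

We now determine which pairs (unification type, exact type) occur. All classes in this section are finitely based and have no constant symbols. Four of the required pairs are provided by familiar classes.

\begin{exa}[Groupoids, Semigroups, and Distributive Lattices]\label{x:known}
The class $\mathcal G$ of all algebras with one binary operation has unitary unification type \cite{BS01}, and so gives the pair $(1,1)$. The class $\mathcal{CG}$ of commutative groupoids has finitary unification type \cite{BS01}. Every unifier of $\{xy\eq zw\}$ in $\mathcal{CG}$ unifies $x\eq z$ or $x\eq w$, but neither identity is unified by all of them. So the exact type is not unitary, and the pair is $(\omega,\omega)$ by Lemma~\ref{l:bound}. The class $\mathcal S$ of semigroups has infinitary unification type \cite{Plo72}, and gives $(\infty,\infty)$ by Corollary~\ref{c:semigroups}. The class $\mathcal D$ of distributive lattices gives $(0,1)$ \cite{Ghi97,CM15}.
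\end{exa}

\begin{exa}[Commutative Semigroups]\label{x:cs}
Let $\mathcal{CS}$ be the class of commutative semigroups, written additively. Let $\mathcal{CSH}$ be the class of commutative semigroups with an endomorphism $h$. The free algebra of $\mathcal{CSH}$ consists of the non-zero linear combinations of variables with coefficients in $\N[T]$, where $h$ is multiplication by $T$.

Both classes have unitary exact type. The argument uses sums of unifiers, as is standard for monoidal theories (cf.\ \cite{BL15}). In $\mathcal{CSH}$, an identity in the variables $X$ determines a vector $d\in\mathbb Z[T]^X$, the difference of its sides. A substitution $\sigma$ determines, for each variable $b$, the vector $\sigma_b\in\N[T]^X$ of coefficients of $b$. It unifies the identity iff $d\cdot\sigma_b=0$ for all $b$. Choose a unifier $\sigma$ of $\Sigma$ for which the $\Q(T)$-span of the vectors $\sigma_b$ has maximal dimension. If $\sigma'$ is another unifier, renamed so that its images share no variables with those of $\sigma$, then $x\mapsto\sigma(x)+\sigma'(x)$ is a unifier whose span contains both spans. So the span for $\sigma'$ is contained in that for $\sigma$, and $\sigma'\sqsubseteq\sigma$. The same proof, with $\Q$ in place of $\Q(T)$, applies to $\mathcal{CS}$.

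The unification type of $\mathcal{CS}$ is finitary and not unitary \cite{Sti81,BS01}. So $\mathcal{CS}$ gives the pair $(\omega,1)$.

In $\mathcal{CSH}$, applying a substitution to an element decreases neither its degree nor its sum of coefficients. So a unifier is an instance of only finitely many substitutions, up to equivalence, and the unification type is not nullary. To see that it is not finitary, we adapt Baader's argument for commutative monoids with an endomorphism \cite{Baa93}. The identity $x+h(y)\eq y+z$ has the unifiers
\[
\sigma_n\colon\quad x\mapsto a,\qquad y\mapsto(1+T+\dots+T^{n-1})a,\qquad z\mapsto T^na\qquad(n\ge1).
\]
Suppose that $\sigma_n$ is an instance of a unifier $\sigma$. Then $\sigma(x)=b$ and $\sigma(z)=T^kb'$ for some variables $b,b'$. Setting $T=1$ in $\sigma(x)+T\sigma(y)=\sigma(y)+\sigma(z)$ gives $b=b'$, and hence $k=n$. So each unifier has at most one $\sigma_n$ as an instance, and $\mathcal{CSH}$ gives the pair $(\infty,1)$.
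\end{exa}

\begin{exa}[A Class Whose Exact Type Is Worse]\label{x:worse}
Let $\mathbf M$ be the monoid generated by the \emph{active} letters $a,b,s$ and the \emph{passive} letters $c,r,t$, subject to
\[
sr=rs,\quad st=rr,\quad sc=rc,\qquad er=re,\quad et=te,\quad ec=cc\quad(e\in\{a,b\}).
\]
Read these relations as rewriting rules from left to right. Each rule either reduces the number of active letters or moves an active letter to the right, and no two left sides overlap. So each element has a unique normal form $yy'$, with $y$ a passive word and $y'$ an active word.

Let $\mathcal N$ be the class of sets with a left action of $\mathbf M$, presented by six unary operations and nine identities. Its free algebra consists of the elements $m(z)$ with $m\in\mathbf M$ and $z$ a variable. The relations preserve length, so a unifier is an instance of only finitely many substitutions, up to equivalence. Hence the unification type of $\mathcal N$ is not nullary.

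We claim that $\{a(x)\eq b(x)\}$ has nullary exact type. The substitution $x\mapsto m(z)$ has kernel $\theta(m)=\{(f,\tilde f)\in\mathbf M^2\mid fm=\tilde fm\}$, and it is a unifier iff $am=bm$. By inspection of normal forms, this holds iff $m\in wc\,\mathbf M$ for some $w\in\{r,t\}^*$, and then $\theta(wc)\subseteq\theta(m)$.

Let $w$ have $n$ occurrences of $t$. Let $f=yy'$ be a normal form in which $y'$ has $k$ occurrences of $s$ and $l$ other letters. Then $fwc$ has the normal form $y\,w_k\,c^{l+1}$, where $w_k$ is obtained from $w$ by replacing the first $k$ occurrences of $t$ by $rr$ if $k\le n$, and $w_k=r^{|w|+k}$ if $k\ge n$. Using $\tilde y,\tilde k,\tilde l$ for the data of $\tilde f$, define $(f,\tilde f)\in\theta_n$ iff $l=\tilde l$ and
\[
\bigl(k=\tilde k\ \text{ and }\ y=\tilde y\bigr)\quad\text{or}\quad\bigl(k,\tilde k\ge n\ \text{ and }\ yr^k=\tilde yr^{\tilde k}\bigr).
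\]
Clearly $\theta_n\subseteq\theta(wc)$. Equality holds for $w=t^n$ with $n\ge1$. For suppose that $yw_kc^{l+1}=\tilde yw_{\tilde k}c^{\tilde l+1}$. Then $l=\tilde l$. If $k=\tilde k$, then $y=\tilde y$. If $k<\tilde k$, then $\tilde yw_{\tilde k}$ ends in exactly $\max(n-\tilde k,0)$ letters $t$, while $yw_k$ ends in at least $n-k$. This forces $k\ge n$, and hence $yr^k=\tilde yr^{\tilde k}$.

Now $\theta_{n+1}\subseteq\theta_n$, and the pair $(s^{n+1},rs^n)$ shows that the inclusion is strict. So every unifier $x\mapsto m(z)$ satisfies $\theta(t^{n+1}c)\subsetneq\theta(m)$ for some $n$, and no unifier is $\sqsubseteq$-maximal. This proves the claim. By Lemma~\ref{l:bound}, the unification type of $\mathcal N$ is neither unitary nor finitary. So $\mathcal N$ gives the pair $(\infty,0)$.
\end{exa}

The remaining pairs are obtained using joins of independent classes, a construction studied by Gr\"atzer, Lakser, and P\l onka \cite{GLP69}.

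\begin{prop}\label{p:product}
For finitely based classes $\V_1,\V_2$ without constant symbols, there is a finitely based class $\V_1\otimes\V_2$ whose unification type and exact type are the maxima of the corresponding types of $\V_1$ and $\V_2$.
\end{prop}

\begin{proof}
Take the languages $\lang_1,\lang_2$ to be disjoint and add a binary symbol $*$. Expand $\V_j$ to a class $\V'_j$ in the combined language by interpreting the symbols of the other language as first projections and $*$ as the $j$th projection. This changes neither of its types. Define $\V=\V_1\otimes\V_2$ by the identities
\[
x*x\eq x,\qquad(x*y)*z\eq x*z\eq x*(y*z),\qquad f(x_1*y_1,\dots,x_k*y_k)\eq f(\bar x)*f(\bar y)
\]
for $f\in\lang_1\cup\lang_2$, together with $\varphi*z\eq\psi*z$ for $\varphi\eq\psi$ in a finite basis of $\V_1'$, and $z*\varphi\eq z*\psi$ for $\varphi\eq\psi$ in a finite basis of $\V_2'$, where $z$ is a new variable. In a member of $\V$, the kernels of $x\mapsto x*z$ and $x\mapsto z*x$ are complementary factor congruences with quotients in $\V'_1$ and $\V_2'$. So an identity holds in $\V$ iff it holds in both $\V_1'$ and $\V_2'$.

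For substitutions $\sigma_1,\sigma_2$, the substitution $x\mapsto\sigma_1(x)*\sigma_2(x)$ agrees with $\sigma_j$ modulo $\V_j'$. Hence the $\V$-unifiers of $\Sigma$ correspond to pairs consisting of a $\V'_1$-unifier and a $\V'_2$-unifier, and $\preccurlyeq$ is calculated componentwise. So is $\sqsubseteq$, because
\[
(\varphi,\psi)\in\ker_{\V_1'}\sigma\quad\Longleftrightarrow\quad(\varphi*x,\psi*x)\in\ker_\V\sigma
\]
for any $x\in\Var(\Sigma)$, and similarly for $\V_2'$. By Lemma~\ref{l:types}, each type of $\Sigma$ in $\V$ is the maximum of its corresponding types in $\V'_1$ and $\V_2'$. This gives the upper bounds.

Conversely, given $\Sigma$ and $x\in\Var(\Sigma)$, the set $\{\varphi*x\eq\psi*x\mid\varphi\eq\psi\in\Sigma\}$ is equivalent to $\Sigma$ in $\V_1'$ and valid in $\V'_2$. Its types in $\V$ are therefore those of $\Sigma$ in $\V'_1$. The argument for $\V_2'$ is symmetric.
\end{proof}

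\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & \multicolumn{4}{c|}{Exact Type}\\
\cline{2-5}
Unification Type & Unitary & Finitary & Infinitary & Nullary\\
\hline\hline
Unitary & $\mathcal G$ & impossible & impossible & impossible\\
\hline
Finitary & $\mathcal{CS}$ & $\mathcal{CG}$ & impossible & impossible\\
\hline
Infinitary & $\mathcal{CSH}$ & $\mathcal{CSH}\otimes\mathcal{CG}$ & $\mathcal S$ & $\mathcal N$\\
\hline
Nullary & $\mathcal D$ & $\mathcal D\otimes\mathcal{CG}$ & $\mathcal D\otimes\mathcal S$ & $\mathcal D\otimes\mathcal N$\\
\hline
\end{tabular}
\medskip
\caption{Finitely based classes realizing each possible pair of types}\label{table}
\end{table}

\begin{thm}\label{t:pairs}
For types $u,e\in\{1,\omega,\infty,0\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] Some equational class has unification type $u$ and exact type $e$.
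\item[(ii)] Some finitely based equational class has unification type $u$ and exact type $e$.
\item[(iii)] $u\in\{\infty,0\}$ or $e\le u$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{l:bound}. The eleven pairs allowed by (iii) are realized by the classes in Table~\ref{table}, using Examples~\ref{x:known}--\ref{x:worse} and Proposition~\ref{p:product}.
\end{proof}

\section{Locally Finite Classes}\label{s:lf}

In a locally finite class, every unifiable set of identities has a finite $\mu$-set for $\sqsubseteq$ \cite{CM15}. Such sets need not be computable, even if all finitely generated free algebras are. The construction below uses variables that cannot be repeated in a non-zero term. A similar device appears in Willard's example in \cite{CM15}.

\begin{thm}\label{t:undec}
There is a finitely based locally finite class $\V$ with decidable equational theory such that:
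\begin{enumerate}
\item[(a)] admissibility of quasi-identities in $\V$ is undecidable;
\item[(b)] no algorithm computes, for each unifiable $\Sigma$, a finite complete set of unifiers for $\sqsubseteq$;
\item[(c)] it is undecidable whether a finite algebra in $\V$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
By the Novikov--Boone theorem \cite{Boo59}, there is a finitely presented group $\mathbf H$ with undecidable word problem. Fix a finite monoid presentation $\langle S\mid l_j=r_j\rangle$ of $\mathbf H$ with no trivial relations, and let
\[
\mathbf M=\bigl\langle S\cup\{e\}\bigm| eg=ge\ \ (g\in S),\quad l_je^{|r_j|}=r_je^{|l_j|}\bigr\rangle.
\]
These relations preserve length, so $\mathbf M$ has a length function and a decidable word problem. For $u,v\in S^*$,
\begin{equation}\label{e:wp}
u=v\text{ in }\mathbf H\quad\Longleftrightarrow\quad ue^{|v|}a=ve^{|u|}a\text{ for some }a\in\mathbf M.
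\end{equation}
From left to right, a derivation in $\mathbf H$ can be carried out in $\mathbf M$ after padding with sufficiently many letters $e$. For the converse, map $e$ to $1$ and cancel in $\mathbf H$.

The language of $\V$ has a constant $0$ and a binary symbol $g$ for each generator of $\mathbf M$. Write $g_yx$ for $g(x,y)$, and for a word $m=g^1\cdots g^k$, write $m_{\bar y}x$ for $g^1_{y_1}\cdots g^k_{y_k}x$. The axioms are
\[
g(0,y)\eq g(x,0)\eq g(x,g'(y,z))\eq0,\qquad g_yg'_zx\eq g_zg'_yx,\qquad g_yg'_yx\eq0
\]
for all generators $g,g'$, and $l_{\bar y}x\eq r_{\bar y}x$ for each defining relation $l=r$ of $\mathbf M$.

For a set of variables $Z$, consider the algebra consisting of $0$ and the triples $(m,Y,x)$ with $m\in\mathbf M$, $Y\subseteq Z$, $|Y|=|m|$, and $x\in Z$. Its operations are given by
\[
g\bigl((m,Y,x),(1,\emptyset,y)\bigr)=(gm,Y\cup\{y\},x)\quad\text{if }y\notin Y,
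\]
with all other values $0$. This algebra satisfies the axioms and is generated by the elements $(1,\emptyset,x)$. The axioms reduce each formula to $0$ or to some $m_{\bar y}x$ with $y_1,\dots,y_k$ distinct, and they identify any two formulas of the latter form that define the same triple. So this algebra is $\F_\V(Z)$. For finite $Z$, it is finite and computable. Hence $\V$ is locally finite and has a decidable equational theory.

Let $m,m'$ be words of the same length $k\ge1$, and let $x,y_1,\dots,y_k$ be distinct variables. The quasi-identity
\[
\{m_{\bar y}x\eq m'_{\bar y}x\}\ \Rightarrow\ m_{\bar y}x\eq0
\]
fails in $\F_\V(\omega)$ iff $ma=m'a$ for some $a\in\mathbf M$. Indeed, the premise holds with non-zero value precisely when $x$ is sent to some $(a,Y,x_0)$ with $ma=m'a$, and $y_1,\dots,y_k$ are sent to distinct generators outside $Y$. Together with \eqref{e:wp}, this proves (a).

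The premise of this quasi-identity is unified by $x\mapsto0$. An algorithm as in (b) would decide its admissibility, by testing the conclusion on a finite complete set. This proves (b). Finally, the algebra presented by the premise is finite and computable, and the quasi-identity is admissible iff the conclusion is satisfied by the generators in each exact quotient of this algebra. This proves (c).
\end{proof}

The situation is different for a class generated by one finite algebra. The following observation uses the usual bound on the number of generators needed to test admissibility in such classes (cf.\ \cite{Ryb97,MR13}).

\begin{prop}
Let $\V$ be generated by a finite algebra $\mathbf B$. Then a finite algebra $\mathbf A$ is exact in $\V$ iff it embeds into $\F_\V(N)$, where $N=|B|^{|A|^2}$. Hence $\mu$-sets for $\sqsubseteq$ are computable.
\end{prop}

\begin{proof}
Suppose that $\mathbf A$ is a subalgebra of $\F_\V(\omega)$. Distinct elements of $\F_\V(\omega)$ are separated by homomorphisms into $\mathbf B$, so some homomorphism $\F_\V(\omega)\to\mathbf B^{|A|^2}$ is injective on $A$. Identifying variables that have the same image, we see that it factors through $\F_\V(N)$. So $\mathbf A$ embeds into $\F_\V(N)$. The converse is clear. To compute a $\mu$-set for $\Sigma$, list the congruences of the finite algebra presented by $\Sigma$, select those that are minimal among the congruences with exact quotient, and read off a unifier from an embedding of each such quotient.
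\end{proof}

\section{Concluding Remarks}\label{s:conclusion}

We have determined the exact type of semigroups, the possible pairs of unification types and exact types, and the status of the computation problem for locally finite classes. Theorem~\ref{t:dcc} applies equally to word equations with finitely many constants, since these may be included in $X$. So such equations also always have a $\mu$-set of exact unifiers.

The proof of Theorem~\ref{t:dcc} is not effective, and it leaves two stronger statements undecided. We do not know whether the length of a chain of kernels of morphisms $X^*\to A^*$ is bounded by a function of $|X|$. Nor do we know whether the descending chain condition extends to intersections of kernels, which would exclude infinite increasing chains of word equations. Our argument does not cover intersections, because it needs the bound on $\ell_1(u)-\ell_1(v)$ along the paths of $\Gamma_i$ to leave only finitely many values of $[u]-[v]$ modulo $L$, and it uses the fact that each relation is the kernel of a single morphism.

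Finally, the class $\mathcal N$ was designed for the purpose. It would be interesting to find a class arising from a familiar logic that has infinitary unification type and nullary exact type.

\end{document}
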